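# A counting proof that distortion bounds divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran proved that the divergence of a finitely generated group is dominated by the distortion of any infinite, finitely generated normal subgroup of infinite index. We give a short proof, consisting of one application of the pigeonhole principle and the path $x\to z\to hz\to h$. The argument also proves the theorem for commensurated subgroups.

## 1. Introduction

Let $H\le G$ be finitely generated groups. Choose finite generating sets $T\subseteq S$ of $H$ and $G$ respectively. Write $|g|$ for word length with respect to $S$, and $d(a,b)=|a^{-1}b|$. The *distortion* of $H$ in $G$ is
$$D(r)=\max\{\,|k|_T : k\in H,\ |k|\le r\,\}.$$

Let $0<\rho\le 1$. Consider the pairs of points in the Cayley graph of $G$ that lie at distance $r$ from $1$ and can be joined outside the open ball of radius $\rho r$ about $1$. Let $\delta_\rho(r)$ be the supremum, over these pairs, of the length of a shortest such path. The family $\mathrm{Div}(G)=\{\delta_\rho\}$ is Gersten's *divergence* of $G$ [3].

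Write $f\preceq g$ if there is a constant $A>0$ with $f(r)\le Ag(Ar)+Ar$ for all large $r$. The divergence is *dominated* by $D$, written $\mathrm{Div}(G)\preceq D$, if $\delta_\rho\preceq D$ for all sufficiently small $\rho$. Up to the usual equivalence, divergence and distortion do not depend on the generating sets. The normalisation $T\subseteq S$ is the one used in [4].

**Theorem 1.** *Let $G$ be a finitely generated group and $H$ an infinite, finitely generated normal subgroup of infinite index. Then $\mathrm{Div}(G)\preceq D$.*

*More precisely, for each integer $r\ge1$, any two elements of length $r$ can be joined, outside the open ball of radius $r/2$ about $1$, by a path of length at most $2D(7r)+6r$.*

### Previous results

Gersten [3, Theorem 4.1] proved $\mathrm{Div}(G)\preceq D$ when $G/H\cong\mathbb Z$. The general statement is the main theorem of Tran [4, Theorem 1.1], whose proof gives the bound $4D(32r)+28r$ outside the same ball. I know of no other proof of the general case.

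Conner and Mihalik [2] proved that a finitely generated group with an infinite, finitely generated *commensurated* subgroup of infinite index is one-ended. Their proof does not estimate the lengths of the paths it constructs.

### What is new

The main contribution is the proof in Section 2, which uses no outside results. As in [2] and [4], we travel inside a coset that misses the ball, and cross between cosets far from the ball. Two new steps replace the rest of Tran's construction.

1. **The coset is found by counting.** A larger ball meets more cosets than a smaller one, wherever the two are centred. So there is a coset missing the forbidden ball so close to the starting point that any geodesic to a nearest point of it is safe.
2. **The common endpoint is a long element $h$ of $H$.** The rest of the path is then explicit. The point $hz$ lies in the coset of $z$, and its distance from $h$ is $|z|$.

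Both proofs join each point of the sphere to a common endpoint. They compare as follows.

| | Tran [4] | This paper |
|---|---|---|
| Reaching a coset that misses the ball | Take a bi-infinite geodesic, select a ray avoiding the ball, follow it, then if necessary lift a path from $G/H$ | Pigeonhole principle |
| Case distinction on the coset | Yes | No |
| Segments to the common endpoint | 5 | 3 |
| Segments estimated by distortion | 2 | 1 |
| Resulting bound | $4D(32r)+28r$ | $2D(7r)+6r$ |

The counting step can be viewed as a coset analogue of the fact that the retreat depth of an element $x$ is at most $|x|/2$; see Brieussel and Gournay [1, Corollary 7.10]. We do not use that result.

Section 3 extends Theorem 1 to commensurated subgroups. This quantitative form of the Conner–Mihalik one-endedness theorem appears to be new. An independent appendix condenses Tran's proof of the other general theorem of [4].

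## 2. Proof of Theorem 1

Put $m=\lceil r/2\rceil$ and $B=\{g\in G:|g|\le m-1\}$. An edge path with no vertex in $B$ stays outside the open ball of radius $r/2$.

Fix $h\in H$ with $|h|=3r$. Such an element exists because $H$ spans an infinite connected subgraph of the Cayley graph containing $1$. It suffices to join each $x$ of length $r$ to $h$ by a path that avoids $B$ and has length at most $D(7r)+3r$.

Give $G/H$ the word metric defined by the image of $S$. The sets $\{z:d(x,z)\le m\}$ and $B$ project onto closed balls of radii $m$ and $m-1$. Since $G/H$ is infinite, the first of these finite balls has more elements than the second. Hence there is $z\in G$ with
$$d(x,z)\le m\qquad\text{and}\qquad zH\cap B=\varnothing. \tag{$*$}$$
In particular $|z|\le 2r$. Now travel
$$x\longrightarrow z\longrightarrow hz\longrightarrow h .$$

1. **From $x$ to $z$,** follow a geodesic, of length at most $m\le r$. Its last vertex $z$ is not in $B$. Every other vertex is within $m-1$ of $x$, so has word length at least $r-m+1\ge m$.

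2. **From $z$ to $hz$,** follow a shortest $T$-word for $z^{-1}hz\in H$. Since $|z^{-1}hz|\le 7r$, this path has length at most $D(7r)$. Its vertices lie in $zH$, which misses $B$.

3. **From $hz$ to $h$,** follow a geodesic, of length $|z|\le 2r$. Its vertices have word length at least $|h|-2r=r\ge m$.

This path avoids $B$ and has length at most $D(7r)+3r$, which proves the explicit bound.

Finally, let $r\ge2$ be real. Move each point at distance $r$ from $1$ along a geodesic towards $1$, until it reaches a vertex of length $\lfloor r\rfloor$. Since $\lfloor r\rfloor/2\ge r/3$, the explicit bound gives $\delta_\rho(r)\le 2D(7r)+6r+2$ for all $\rho\le 1/3$. Thus $\mathrm{Div}(G)\preceq D$. ∎

## 3. Commensurated subgroups

A subgroup $H\le G$ is *commensurated* if $H\cap gHg^{-1}$ has finite index in $H$ for every $g\in G$.

For such a subgroup there is an integer $C\ge1$ such that, for each $s\in S^{\pm1}$, every element of $H$ is within distance $C$ of $sH$. Indeed, for some finite set $F_s$,
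$$H=(H\cap sHs^{-1})F_s\subseteq sH\cdot s^{-1}F_s .$$
This observation also appears in [2]. If $H$ is normal, one can take $C=1$.

**Theorem 2.** *Theorem 1 holds with "commensurated" in place of "normal", and with the bound*
$$2D\bigl((4C+3)r\bigr)+(4C+2)r .$$

*Proof.* Keep $m$, $B$ and $x$ as in Section 2, and fix $h\in H$ with $|h|=(2C+1)r$.

The counting step does not need normality. Let $P_n=\{gH:|g|\le n\}$. If $P_m=P_{m-1}$, then this finite set is invariant under left multiplication by $S^{\pm1}$. It then contains every left coset, contradicting infinite index. Hence $xP_m$ has more elements than $P_{m-1}$, which gives a point $z$ satisfying $(*)$.

By translation, every element of $gH$ is within $C$ of $gsH$, for all $g\in G$ and $s\in S^{\pm1}$. Applying this along a shortest word for $z$, we find $w\in zH$ with $d(h,w)\le C|z|\le 2Cr$. Travel $x\to z\to w\to h$.

The first segment is as before. Since
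$$|z^{-1}w|\le |z|+|h|+d(h,w)\le(4C+3)r,$$
the second can be taken inside $zH$, with length at most $D((4C+3)r)$. The third is a geodesic of length at most $2Cr$, whose vertices have word length at least $|h|-2Cr=r$.

So $x$ is joined to $h$ outside $B$ by a path of length at most $D((4C+3)r)+(2C+1)r$. Concatenating two such paths gives the bound. Real radii are handled as in Section 2. ∎

## Appendix. The upper bound for distortion

The other general theorem of [4] bounds distortion from above. The proof below is a condensed version of Tran's argument, and no new idea is claimed for it. It is not used above.

**Theorem 3** (Tran [4, Theorem 1.3]). *Let $H$ be normal in $G$, with quotient map $p\colon G\to Q=G/H$. Let $\mathcal A$ be a finite family of finitely generated subgroups that together generate $G$, with $A\cap H$ finitely generated for each $A\in\mathcal A$. Call $A,A'\in\mathcal A$ adjacent if $p(A\cap A')$ has finite index in $Q$, and suppose that the resulting graph on $\mathcal A$ is connected.*

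*Then $H$ is finitely generated and its distortion in $G$ is dominated by $n\Delta(n)$, where $\Delta$ is the maximum of the distortions of $A\cap H$ in $A$.*

*Proof.* We may assume $|\mathcal A|\ge2$, so that each $A$ is also adjacent to itself. Choose finite symmetric generating sets $S_A$ of $A$ and $T_A$ of $A\cap H$, and generate $G$ by $\bigcup_A S_A$. Let $n\ge1$. Implied constants are independent of $n$.

Let $F$ be the intersection of the groups $p(A\cap A')$ over all adjacent pairs. It has finite index in $Q$, so it is finitely generated and undistorted, and $Q=p(I)F$ for a finite set $I\subseteq G$ containing $1$. Given $g\in G$, write $p(g)=p(b)f$ with $b\in I$ and $f\in F$. Lift a shortest word for $f^{-1}$ in the generators of $F$, using fixed lifts of those generators to $A\cap A'$. This shows:

**(a)** If $|g|\le n$ and $A,A'$ are adjacent, then there are $b\in I$ and $u\in A\cap A'$ such that $gub^{-1}\in H$ and $u$ has length $O(n)$ in both $A$ and $A'$.

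For each triple $(b,A,c)\in I\times\mathcal A\times I$ such that $bAc^{-1}$ meets $H$, fix one element $ba_0c^{-1}\in H$ with $a_0\in A$. Let $T\subseteq H$ be the finite set consisting of these elements and all the sets $bT_Ab^{-1}$. If $a\in A$ and $bac^{-1}\in H$, then
$$bac^{-1}=b(aa_0^{-1})b^{-1}\cdot ba_0c^{-1},\qquad aa_0^{-1}\in A\cap H.$$
This shows:

**(b)** If $b,c\in I$, the element $a\in A$ has length $O(n)$ in $A$, and $bac^{-1}\in H$, then $|bac^{-1}|_T\le\Delta(O(n))+1$.

Now let $k\in H$ with $|k|\le n$. By inserting identity letters, write $k=s_1\cdots s_N$, where $N\le|\mathcal A|n$, each $s_i\in S_{A_i}\cup\{1\}$, and consecutive groups $A_i,A_{i+1}$ are adjacent. For $0<i<N$, apply (a) to $s_1\cdots s_i$ and the pair $A_i,A_{i+1}$ to obtain $b_i,u_i$. Put $b_0=u_0=b_N=u_N=1$.

The elements $k_i=s_1\cdots s_i\,u_ib_i^{-1}$ lie in $H$, with $k_0=1$ and $k_N=k$. Each increment
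$$k_{i-1}^{-1}k_i=b_{i-1}\,(u_{i-1}^{-1}s_iu_i)\,b_i^{-1}$$
satisfies the hypothesis of (b) with $A=A_i$. Hence $T$ generates $H$, and $|k|_T\le|\mathcal A|\,n\,\bigl(\Delta(O(n))+1\bigr)$. ∎
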